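\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate,geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem*{conv}{Convention}
\numberwithin{equation}{thm}

\def\add{\operatorname{\mathsf{add}}}
\def\ann{\operatorname{ann}}
\def\codim{\operatorname{codim}}
\def\coh{\operatorname{\mathsf{coh}}}
\def\cok{\operatorname{Coker}}
\def\db{\operatorname{\mathsf{D^b}}}
\def\ds{\operatorname{\mathsf{D_{sg}}}}
\def\edim{\operatorname{edim}}
\def\Ext{\operatorname{Ext}}
\def\ge{\geqslant}
\def\gt{\operatorname{gt}}
\def\H{\mathrm{H}}
\def\height{\operatorname{ht}}
\def\Hom{\operatorname{Hom}}
\def\le{\leqslant}
\def\level{\operatorname{level}}
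\def\mod{\operatorname{\mathsf{mod}}}
\def\p{\mathfrak{p}}
\def\PP{\mathfrak{P}}
\def\proj{\operatorname{Proj}}
\def\q{\mathfrak{q}}
\def\spec{\operatorname{Spec}}
\def\T{\mathcal{T}}
\def\X{\mathcal{X}}
\def\Y{\mathcal{Y}}

\begin{document}
\title{Sharp lower bounds for the Rouquier dimension of derived categories via localization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Let $\p$ be a prime ideal of a commutative noetherian ring $R$. We show that the Rouquier dimension of the bounded derived category of $R$ is at least that of $R_\p$ plus the Krull dimension of $R/\p$. We also show that the Rouquier dimension drops by at least one on passing to the singularity category. Both inequalities are sharp, and both hold for Noether algebras. As a consequence, we determine the Gorenstein local rings whose derived category has Rouquier dimension at most one.
\end{abstract}
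\maketitle

\section{Introduction}
Given a triangulated category $\T$, one may ask how many cones it takes to reach every object from one well-chosen object, when shifts, finite sums and summands cost nothing. The answer is the Rouquier dimension $\dim\T$ of \cite{BV,Rou}; it is recalled in Definition \ref{def_dim}.

For a noetherian ring $\Lambda$, let $\db(\Lambda)$ be the bounded derived category of the category $\mod\Lambda$ of finitely generated modules. Its Verdier quotient by the perfect complexes is the singularity category $\ds(\Lambda)$. This paper concerns lower bounds for $\dim\db(\Lambda)$. Our starting point is the following pair of results, where $\codim R=\edim R-\dim R$ for a local ring $R$.

\begin{thm}[Mifune, Bergh--Iyengar--Krause--Oppermann]\label{prev}
Let $R$ be a commutative noetherian ring.
\begin{enumerate}[\rm(1)]
\item One has $\dim\db(R)\ge\dim R$.
\item If $R$ is a complete local complete intersection, then $\dim\db(R)\ge\dim\ds(R)\ge\codim R-1$.
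\end{enumerate}
\end{thm}

Assertion (1) is the main theorem of \cite{Mif}. It was preceded by the case of reduced algebras of finite type over a field \cite{Rou}, by the bound $\dim R-1$ for reduced rings \cite{AT,DLT}, and by Letz's bound in terms of depth \cite{L}. Its proof combines the coghost maps of Letz with Andr\'e's big Cohen--Macaulay algebras \cite{An}. Assertion (2) is \cite[Corollary 5.10]{BIKO}. The first bound ignores the singularities of $R$, while the second ignores its Krull dimension. We show that the two kinds of contribution add up. Here the zero category has dimension $-1$.

\begin{thm}[Corollary \ref{main}]\label{mthm_int}
For every commutative noetherian ring $R$ and every prime ideal $\p$ of $R$, one has
\[
\dim\db(R)\ \ge\ \dim R/\p+\dim\db(R_\p)\ \ge\ \dim R/\p+\dim\ds(R_\p)+1.
\]
More generally, if $\Lambda$ is a module-finite $R$-algebra with $\Lambda_\p\ne0$, then
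\[
\dim\db(\Lambda)\ \ge\ \dim R/\p+\dim\db(\Lambda_\p)\ \ge\ \dim R/\p+\dim\ds(\Lambda_\p)+1.
\]
\end{thm}

Theorem \ref{prev}(1) is what remains when the term $\dim\db(R_\p)$ is discarded. Neither inequality can be improved: for all $d\ge0$ and $c\ge1$ there is a $d$-dimensional local ring with $\dim\db(R)=d+c$ for which both are equalities at every prime ideal (Example \ref{sharp}). In terms of classical invariants, we obtain the following.

\begin{cor}[Corollary \ref{numeric} and Theorem \ref{gor}]\label{cor_int}
Let $R$ be a commutative noetherian ring and $\p$ a prime ideal.
\begin{enumerate}[\rm(1)]
\item One has
\[
\dim\db(R)\ge\dim R/\p+
\begin{cases}
1&\text{if $R_\p$ is not regular,}\\
2&\text{if $R_\p$ is Gorenstein of infinite Cohen--Macaulay type,}\\
\codim R_\p&\text{if $R_\p$ is a complete intersection.}
\end{cases}
\]
\item If $R$ is Gorenstein and local, then $\dim\db(R)\le1$ if and only if $\dim R\le1$ and $R$ has finite Cohen--Macaulay type.
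\end{enumerate}
\end{cor}

In particular, the inequality in Theorem \ref{prev}(1) is strict as soon as $\spec R$ has finite dimension and is generically nonreduced along a component of maximal dimension.

Our proof is elementary and uses no big Cohen--Macaulay modules. As in \cite{L,Mif}, coghost maps are produced from Koszul objects. The new point is that a composite of coghost maps which is nonzero at a prime $\p$ can be lengthened, by Krull's intersection theorem, to one which is nonzero at any given prime $\q\supsetneq\p$. The converse coghost lemma of Oppermann and \v{S}\v{t}ov\'{\i}\v{c}ek \cite{OS} supplies the composite to start from. For the second inequality, one more coghost map is extracted from a truncated projective resolution. The lengthening argument works in any Ext-finite triangulated category (Theorem \ref{abstract}). There it replaces depth by Krull dimension in \cite[Theorem B]{L}, and it removes the $-1$ from \cite[Theorem 1.1]{BIKO} when cohomology is finitely generated in all degrees.

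Theorem \ref{mthm_int} is proved in Section 2. Section 3 treats Ext-finite categories and complete intersections. In Section 4 we compute Rouquier dimensions and examine when equality holds in Theorem \ref{prev}(1).

\begin{conv}
We write $R$ for a commutative noetherian ring and $\Lambda$ for a module-finite $R$-algebra, not necessarily commutative. Subcategories are full and closed under isomorphisms. Complexes of modules are indexed homologically, so that $X[1]_i=X_{i-1}$.
\end{conv}

\section{Proof of the main theorem}
We first fix terminology, then explain how to lengthen a composite of coghost maps, and finally prove the two inequalities of Theorem \ref{mthm_int} in turn.

\begin{dfn}\label{def_dim}
Let $\T$ be a triangulated category and $G$ an object of $\T$.
\begin{enumerate}[\rm(1)]
\item In any additive category, $\add\X$ consists of the direct summands of finite direct sums of objects of $\X$. For $\X,\Y\subseteq\T$, the subcategory $\X\ast\Y$ consists of the objects $E$ that fit into an exact triangle $X\to E\to Y\to X[1]$ with $X\in\X$ and $Y\in\Y$. We put $\X^{\ast0}=0$ and $\X^{\ast n}=\X\ast\X^{\ast(n-1)}$.
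\item Put $\langle G\rangle_1=\add\{G[i]\mid i\in\mathbb Z\}$ and $\langle G\rangle_n=\add(\langle G\rangle_1^{\ast n})$ for $n\ge0$. The {\em level} of an object $X$, the {\em generation time} of $G$ and the {\em Rouquier dimension} of $\T$ are
\[
\level^GX=\inf\{n\ge0\mid X\in\langle G\rangle_n\},\qquad
\gt(G)=\sup_{X\in\T}(\level^GX-1),\qquad
\dim\T=\inf_{G\in\T}\gt(G).
\]
\item Put $\Hom^*(X,Y)=\bigoplus_{i\in\mathbb Z}\Hom_\T(X,Y[i])$. A morphism $f$ is {\em $G$-coghost} if $\Hom^*(f,G)=0$. Such morphisms form an ideal of $\T$. An {\em $n$-fold $G$-coghost} is a composite of $n$ of them; every morphism counts as a $0$-fold $G$-coghost.
\item Let $S$ be a commutative noetherian $\mathbb Z$-graded ring concentrated in even degrees. We call $\T$ {\em $S$-linear} if the groups $\Hom^*(X,Y)$ are graded $S$-modules and composition is $S$-bilinear. If these modules are all finitely generated, $\T$ is {\em Ext-finite} over $S$. For a homogeneous ideal $I$, we let $\dim S/I$ be the supremum of the lengths of chains of homogeneous prime ideals containing $I$.
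\end{enumerate}
\end{dfn}

For example, $\db(\Lambda)$ is $R$-linear, with $R$ placed in degree zero. We use the ghost lemma in the following form; see \cite[Lemma 4.11]{Rou}.

\begin{lem}\label{ghost}
Let $H_n\to\cdots\to H_1\to H_0$ be natural transformations of cohomological functors on $\T$, each of which vanishes on all shifts of $G$. Then their composite vanishes on $\langle G\rangle_n$. In particular, an $n$-fold $G$-coghost with target in $\langle G\rangle_n$ is zero.
\end{lem}

The next lemma is the key step. That $\gamma$ is coghost is a variant of \cite[Lemma 2.3]{L} and \cite[Lemma 2.3]{Mif}. The difference is that here the exponent $N$ is chosen independently of $b$.

\begin{lem}\label{step}
Let $\T$ be an $S$-linear triangulated category, $G$ an object and $\varphi:W\to X$ a morphism. Assume that $\Hom^*(W,X)$ and $\Hom^*(X,G)$ are finitely generated over $S$. Let $\p\subsetneq\q$ be homogeneous prime ideals with $\ann_S\varphi\subseteq\p$, and let $x\in\q\setminus\p$ be homogeneous. Then there is a $G$-coghost $\gamma:X\to X'$ such that $\ann_S(\gamma\varphi)\subseteq\q$ and $X'$ is a shift of the cone of $x^N\cdot1_X$ for some $N>0$. The $S$-modules $\Hom^*(W,X')$ and $\Hom^*(X',G)$ are again finitely generated.
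\end{lem}
\begin{proof}
Put $M=\Hom^*(W,X)$ and $H=\Hom^*(X,G)$. As $H$ is noetherian, there is $b>0$ such that $x^b$ kills every element of $H$ that is killed by a power of $x$. Since $x\notin\p$, we have $\ann_S(x^b\varphi)\subseteq\p\subseteq\q$. So $x^b\varphi$ is nonzero in the ordinary localization $M_\q$. Since $x\in\q$, Krull's intersection theorem gives $N>0$ with
\[
x^b\varphi\notin x^NM_\q.
\]
Let $r$ be the degree of $x$, and take an exact triangle $X[-Nr]\xrightarrow{x^N}X\xrightarrow{\iota}K\to X[1-Nr]$. Put $X'=K[br]$ and $\gamma=x^b\iota:X\to X'$.

For $g\in\Hom^*(K,G)$, the element $g\iota\in H$ is killed by $x^N$, and therefore by $x^b$. Hence $\gamma$ is $G$-coghost. The sequence
\[
M_\q\xrightarrow{x^N}M_\q\xrightarrow{\iota\circ-}\Hom^*(W,K)_\q
\]
is exact, so $\gamma\varphi=\iota\circ(x^b\varphi)$ is nonzero in its last term. This means that $\ann_S(\gamma\varphi)\subseteq\q$. The final assertion follows from the long exact sequences of the triangle.
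\end{proof}

\begin{prop}\label{chain}
Let $\T$ be an $S$-linear triangulated category and $\varphi:W\to X$ an $n$-fold $G$-coghost such that $\Hom^*(W,X)$ and $\Hom^*(X,G)$ are finitely generated over $S$. Let $\p_0\subsetneq\cdots\subsetneq\p_e$ be homogeneous prime ideals with $\ann_S\varphi\subseteq\p_0$. Then there is an $(n+e)$-fold $G$-coghost $\varphi':W\to X'$ with $\ann_S\varphi'\subseteq\p_e$, where $X'$ is obtained from $X$ by taking shifts and cones. In particular, $\level^GX'>n+e$ and $\gt(G)\ge n+e$.
\end{prop}
\begin{proof}
Apply Lemma \ref{step} successively to the inclusions $\p_{i-1}\subsetneq\p_i$. The resulting morphism $\varphi'$ is nonzero, so $X'\notin\langle G\rangle_{n+e}$ by Lemma \ref{ghost}.
\end{proof}

\begin{rem}
With $\T=\db(R)$, $S=R$ and $\varphi=1_R$, Proposition \ref{chain} is already a complete proof of Theorem \ref{prev}(1).
\end{rem}

We now turn to $\db(\Lambda)$. Each of its objects is represented by a complex $Y$ of finitely generated projective modules with $Y_i=0$ for $i\ll0$. For such a complex, $Y_{<m}$ denotes the subcomplex formed by the terms of degree less than $m$, and $Y_{\ge m}=Y/Y_{<m}$. Two standard vanishing statements will be used. For any integer $u$, one has $\Hom(Y,Z)=0$ in $\db(\Lambda)$ in each of the following cases.
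\begin{enumerate}[\rm(V1)]
\item $\H_i(Y)=0$ for $i<u$, and $\H_i(Z)=0$ for $i\ge u$.
\item $Y$ is a bounded complex of projectives with $Y_i=0$ for $i\ge u$, and $\H_i(Z)=0$ for $i<u$.
\end{enumerate}

The following lemma is a form of the converse coghost lemma of \cite{OS}; see also \cite{L21,LO}. We include a proof because we need to control the shifts that occur.

\begin{lem}\label{approx}
Let $n\ge0$, $s\ge1$, $u$ and $m$ be integers. Let $G,Y\in\db(\Lambda)$ be such that $\H_i(G)=0$ unless $0\le i<s$, and $\H_i(Y)=0$ for $i<u$. Then there exist an exact triangle $Y'\xrightarrow{\psi}Y\to W\to Y'[1]$, perfect complexes $P'$ and $P$, and morphisms $\varphi:P'\to P$, $\varepsilon':P'\to Y'$ and $\varepsilon:P\to Y$ with $\psi\varepsilon'=\varepsilon\varphi$, such that the following hold.
\begin{enumerate}[\rm(1)]
\item $W\in(\add G')^{\ast n}$, where $G'=\bigoplus_{u-ns<i<m+ns}G[i]$.
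\item $\varphi$ is an $n$-fold $G$-coghost.
\item $\Hom(\varepsilon',Z)$ is injective for every $Z\in\db(\Lambda)$ with $\H_i(Z)=0$ for $i\ge m$.
\item $\H_i(P')=0$ for $i<u-ns$.
\end{enumerate}
\end{lem}
\begin{proof}
Put $m_j=m+(n-j)s$ for $0\le j\le n$. Starting from $Y^0=Y$, we construct objects $Y^j$ with $\H_i(Y^j)=0$ for $i<u-js$. Suppose that $Y^{j-1}$ is given. By (V1), $\Hom(Y^{j-1},G[i])=0$ for $i\le u-js$. For each $i$ with $u-js<i<m_j$, choose finitely many generators of the $R$-module $\Hom(Y^{j-1},G[i])$. Together they define a morphism $Y^{j-1}\to U^j$, where $U^j$ is a finite direct sum of these $G[i]$. Complete it to an exact triangle
\[
Y^j\xrightarrow{f_j}Y^{j-1}\to U^j\to Y^j[1].
\]
Then $\H_i(Y^j)=0$ for $i<u-js$, and
\begin{equation}\label{partial}
\Hom(f_j,G[i])=0\quad\text{for all }i<m_j.
\end{equation}
Put $Y'=Y^n$ and $\psi=f_1\cdots f_n$. Since $U^j\in\add G'$, the octahedral axiom gives (1).

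Represent $Y^j$ by a complex of finitely generated projectives that is zero in degrees less than $u-js$, and $f_j$ by a chain map. Put $P^j=(Y^j)_{<m_j}$. As $m_j<m_{j-1}$, the map $f_j$ restricts to a map $\varphi_j:P^j\to P^{j-1}$.

We claim that $\varphi_j$ is $G$-coghost. Let $g:P^{j-1}\to G[i]$ be a morphism. If $i\ge m_j$, then $g\varphi_j=0$ by (V2). Suppose that $i<m_j$. The homology of $(Y^{j-1})_{\ge m_{j-1}}[-1]$ lies in degrees at least $m_{j-1}-1\ge i+s$. By (V1), this complex has no nonzero morphism to $G[i]$. Hence $g$ extends to $Y^{j-1}$, and $g\varphi_j=0$ by \eqref{partial}. The claim follows.

Put $P'=P^n$, $P=P^0$ and $\varphi=\varphi_1\cdots\varphi_n$, and let $\varepsilon',\varepsilon$ be the inclusions. Then (2) and (4) hold. The cone of $\varepsilon'$ is $(Y^n)_{\ge m}$, so (3) follows from (V1).
\end{proof}

We can now prove the first inequality, one generator at a time.

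\begin{thm}\label{loc}
Let $\p$ be a prime ideal of $R$ with $\Lambda_\p\ne0$, and let $G\in\db(\Lambda)$. Then
\[
\gt(G)\ge\dim R/\p+\gt(G_\p),
\]
where the generation time of $G_\p$ is taken in $\db(\Lambda_\p)$.
\end{thm}
\begin{proof}
After a shift, we may assume that the homology of $G$ lies in nonnegative degrees. As $\Lambda_\p\ne0$, we have $\gt(G_\p)\ge0$. Let $n$ be any integer with $0\le n\le\gt(G_\p)$. Then some object of $\db(\Lambda_\p)$ lies outside $\langle G_\p\rangle_n$. It has the form $Y_\p$ with $Y\in\db(\Lambda)$. Indeed, in a bounded complex over $\mod\Lambda_\p$ one can choose, from the top degree down, finitely generated $\Lambda$-submodules that generate the terms and form a subcomplex.

Choose $m$ with $\H_i(Y)=0$ for $i\ge m$, and apply Lemma \ref{approx} with suitable $s$ and $u$. If $\psi_\p$ were zero, then $Y_\p$ would be a direct summand of $W_\p\in\langle G_\p\rangle_n$. Thus $\psi_\p\ne0$, and so $\ann_R\psi\subseteq\p$. Property (3) with $Z=Y$ gives
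\[
\ann_R\varphi\subseteq\ann_R(\varepsilon\varphi)=\ann_R(\psi\varepsilon')=\ann_R\psi\subseteq\p.
\]
Since $P'$ and $P$ are perfect, the $R$-modules $\Hom^*(P',P)$ and $\Hom^*(P,G)$ are finitely generated. By Proposition \ref{chain}, $\gt(G)\ge n+e$ whenever there is a chain of prime ideals of length $e$ starting at $\p$. Take the supremum over $n$ and $e$.
\end{proof}

The second inequality will come with information about syzygies.

\begin{dfn}
For $L\ge0$, let $\Omega^L(\mod\Lambda)$ consist of the modules $\cok(F_{L+1}\to F_L)$, where $F$ is a resolution of an object of $\mod\Lambda$ by finitely generated projectives. We say that $\Lambda$ has {\em finite $L$-syzygy type} if $\Omega^L(\mod\Lambda)\subseteq\add U$ for some $U\in\mod\Lambda$. For $n\ge1$, let $|U|_n$ consist of the direct summands of modules having a filtration of length $n$ with subquotients in $\add U$.
\end{dfn}

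\begin{thm}\label{sing}
Let $G\in\db(\Lambda)$ and let $n\ge0$ be an integer with $\gt(G)\le n$.
\begin{enumerate}[\rm(1)]
\item The image of $G$ in $\ds(\Lambda)$ has generation time at most $n-1$.
\item If $n\ge1$, then $\Omega^L(\mod\Lambda)\subseteq|U|_n$ for some $L\ge0$ and $U\in\mod\Lambda$.
\end{enumerate}
In particular, if $\dim\db(\Lambda)\le1$, then $\Lambda$ has finite $L$-syzygy type for some $L$.
\end{thm}
\begin{proof}
After a shift, we may choose $s\ge1$ such that $\H_i(G)=0$ unless $0\le i<s$. Put
\[
u=ns+1,\qquad N=u+s,\qquad m=N+1.
\]
Let $M\in\mod\Lambda$, and let $F$ be a resolution of $M$ by finitely generated projectives. Put $Y=F_{\ge u}$ and $Z=F_{\ge N}$, and let $\pi:Y\to Z$ be the projection. The homology of $Y$ is concentrated in degree $u$, and that of $Z$ in degree $N$. There is a morphism of exact triangles
\[
\begin{array}{ccccccc}
F_{<u}&\longrightarrow&F&\longrightarrow&Y&\xrightarrow{\ \delta'\ }&F_{<u}[1]\\
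\downarrow&&\|&&\ \ \downarrow{\scriptstyle\pi}&&\downarrow\\
F_{<N}&\longrightarrow&F&\longrightarrow&Z&\xrightarrow{\ \delta\ }&F_{<N}[1].
\end{array}
\]
The morphism $\delta\pi$ is $G$-coghost. Indeed, it factors through both $Z$ and $F_{<u}[1]$. For $i\le u$ we have $\Hom(Z,G[i])=0$ by (V1), and for $i>u$ we have $\Hom(F_{<u}[1],G[i])=0$ by (V2).

Apply Lemma \ref{approx} to $Y$. The morphism $\delta\pi\varepsilon\varphi$ is an $(n+1)$-fold $G$-coghost whose target lies in $\db(\Lambda)=\langle G\rangle_{n+1}$, so it is zero. Therefore $\pi\varepsilon\varphi:P'\to Z$ factors through $F\cong M$. But $\H_i(P')=0$ for $i<u-ns=1$, so $\Hom(P',M)=0$ by (V1). Hence $\pi\psi\varepsilon'=\pi\varepsilon\varphi=0$, and $\pi\psi=0$ by Lemma \ref{approx}(3). We conclude that
\begin{equation}\label{factor}
\pi\text{ factors through an object }W\in(\add G')^{\ast n},\quad\text{where }G'=\bigoplus_{1<i<m+ns}G[i].
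\end{equation}
Note that $G'$ does not depend on $M$.

(1) In $\ds(\Lambda)$, the morphisms $M\to Y\to Z$ are invertible. By \eqref{factor}, $M$ is a direct summand of $W$ there, so it lies in $\langle G\rangle_n$. Every object of $\ds(\Lambda)$ is isomorphic to a shift of a module, and the assertion follows.

(2) Put $L=m+ns+s$. For a bounded below complex $V$ of finitely generated projectives, put $C(V)=\cok(V_{L+1}\to V_L)$. A null-homotopic chain map out of $V$ induces a map that factors through $V_{L-1}$. Hence $C$ defines an additive functor from $\db(\Lambda)$ to the category $\mod\Lambda$ modulo projectives. Put $U=\Lambda\oplus C(G')$.

We show by induction on $j\ge1$ that $C(V)\in|U|_j$ for all $V\in(\add G')^{\ast j}$. This does not depend on the complex representing $V$, because $\Lambda\in\add U$. The case $j=1$ is clear. For $j>1$, choose a degreewise split exact sequence $0\to V'\to V\to V''\to0$ of such complexes with $V'\in\add G'$ and $V''\in(\add G')^{\ast(j-1)}$. By the choice of $L$, we have $\H_{L+1}(V'')=0$. So the sequence $0\to C(V')\to C(V)\to C(V'')\to0$ is exact, which completes the induction.

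Since $L\ge N$, the map $C(\pi)$ is the identity of $C(F)$. By \eqref{factor}, $C(F)$ is a direct summand of the direct sum of $C(W)$ and a projective module. Thus $C(F)\in|U|_n$. As $L$ and $U$ do not depend on $F$, this proves (2). The last assertion is the case $n=1$.
\end{proof}

\begin{cor}\label{main}
For every prime ideal $\p$ of $R$ with $\Lambda_\p\ne0$, one has
\[
\dim\db(\Lambda)\ge\dim R/\p+\dim\db(\Lambda_\p)\ge\dim R/\p+\dim\ds(\Lambda_\p)+1.
\]
\end{cor}
\begin{proof}
For the first inequality, use $\gt(G_\p)\ge\dim\db(\Lambda_\p)$ in Theorem \ref{loc} and take the infimum over $G$. The second is Theorem \ref{sing}(1) for the $R_\p$-algebra $\Lambda_\p$.
\end{proof}

\begin{rem}\label{scheme}
Let $X$ be a noetherian scheme and $x\in X$. Then
\[
\dim\db(\coh X)\ge\dim\overline{\{x\}}+\dim\db(\mathcal O_{X,x}).
\]
Indeed, for each $y\in\overline{\{x\}}$, the exact functor $\db(\coh X)\to\db(\mathcal O_{X,y})$ is essentially surjective. Apply Corollary \ref{main} to $\mathcal O_{X,y}$ and take the supremum over $y$.
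\end{rem}

\section{Applications}
This section applies Proposition \ref{chain} to other categories and to other rings of operators. We begin with the counterpart of Theorem \ref{loc} for Ext-finite categories. The functor $\Phi$ below can be taken to be the Verdier localization that inverts the homogeneous elements outside $\p$, provided that the localized category is nonzero.

\begin{thm}\label{abstract}
Let $\T$ be a triangulated category that is Ext-finite over $S$.
\begin{enumerate}[\rm(1)]
\item For every nonzero $X\in\T$, one has $\dim\T\ge\dim S/\ann_S\Hom^*(X,X)$.
\item Let $\p$ be a homogeneous prime ideal of $S$. Let $\Phi:\T\to\T'$ be an essentially surjective exact functor to a nonzero triangulated category. Assume that $\Phi(x\cdot1_X)$ is invertible for all $X\in\T$ and all homogeneous $x\in S\setminus\p$. Then
\[
\dim\T\ge\dim S/\p+\dim\T'.
\]
\end{enumerate}
\end{thm}
\begin{proof}
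(1) Apply Proposition \ref{chain} to $\varphi=1_X$, with $n=0$ and $G$ arbitrary.

(2) Let $G\in\T$, and let $n$ be an integer with $0\le n\le\dim\T'$. Choose $X\in\T$ with $\Phi X\notin\langle\Phi G\rangle_n$. For any $Y\in\T$, a finite set of homogeneous generators of $\Hom^*(Y,G)$ defines an exact triangle $Y'\to Y\to U\to Y'[1]$ in which $U\in\langle G\rangle_1$ and $Y'\to Y$ is $G$-coghost. Doing this $n$ times, we get an $n$-fold $G$-coghost $\psi:X'\to X$ whose cone lies in $\langle G\rangle_n$. The choice of $X$ forces $\Phi\psi\ne0$. So no homogeneous element outside $\p$ kills $\psi$. As $\ann_S\psi$ is a homogeneous ideal, it is contained in $\p$. Proposition \ref{chain} now gives $\gt(G)\ge n+\dim S/\p$.
\end{proof}

\begin{cor}\label{two}
\begin{enumerate}[\rm(1)]
\item Let $R=Q/(f)$, where $Q$ is a regular local ring and $f$ is a nonzero nonunit. If $R_\p$ is not regular, then $\dim\ds(R)\ge\dim R/\p+\dim\ds(R_\p)$.
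\item Let $R$ be a domain with fraction field $K$, and let $X$ be a regular scheme that is proper and surjective over $\spec R$. Then $\dim\db(\coh X)\ge\dim R+\dim\db(\coh X_K)$.
\end{enumerate}
\end{cor}
\begin{proof}
(1) The category $\ds(R)$ is $2$-periodic and its Hom sets are finitely generated $R$-modules \cite{Bu,Ei}. Hence it is Ext-finite over $S=R[\chi^{\pm1}]$, where $\chi$ has degree $2$. Apply Theorem \ref{abstract}(2) to the prime ideal $\p S$ and the functor $\ds(R)\to\ds(R_\p)$.

(2) Every object of $\db(\coh X)$ is perfect and $X$ is proper over $R$, so $\db(\coh X)$ is Ext-finite over $R$. Apply Theorem \ref{abstract}(2) to the zero ideal and the restriction functor to $X_K$.
\end{proof}

Orlov \cite{Or} conjectured that $\dim\db(\coh X)=\dim X$ for every smooth quasi-projective variety $X$. By Corollary \ref{two}(2) and Remark \ref{scheme}, this equality passes from $X$ to the generic fibre of any proper surjection from $X$ onto an affine variety.

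Next we consider complete intersections, for which we need two known facts.
\begin{enumerate}[\rm(C1)]
\item Let $R=Q/(f_1,\dots,f_c)$, where $Q$ is a regular local ring and $f_1,\dots,f_c$ is a regular sequence. Then $\db(R)$ is Ext-finite over the ring $R[\chi_1,\dots,\chi_c]$ of cohomology operators, where each $\chi_i$ has degree $2$. See \cite{Gu,AS} and \cite[Section 5]{BIKO}.
\item If $A$ is a local complete intersection with residue field $k$, then the Hilbert series of $\Ext_A^*(k,k)$ is $(1+t)^{\edim A}/(1-t^2)^{\codim A}$; see \cite{Ta}.
\end{enumerate}
By (C2), if $\Ext_A^*(k,k)$ is a finitely generated graded module over $k[\chi_1,\dots,\chi_c]$, then its support contains a chain of homogeneous prime ideals of length $\codim A$. The following result strengthens both bounds in Theorem \ref{prev}(2).

\begin{thm}\label{ci}
\begin{enumerate}[\rm(1)]
\item If $R$ is a local complete intersection, then $\dim\db(R)\ge\codim R$.
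\item Let $R$ be as in {\rm(C1)}, and let $\p$ be a prime ideal such that $R_\p$ is not regular. Then
\[
\dim\ds(R)\ge\dim R/\p+\codim R_\p-1.
\]
\end{enumerate}
\end{thm}
\begin{proof}
(1) Let $k$ be the residue field and let $G\in\db(R)$. The completion $\widehat R$ is as in (C1). Apply Proposition \ref{chain} in $\db(\widehat R)$ to $\varphi=1_k$, the object $G\otimes_R\widehat R$, and a chain of length $\codim R$ given by (C2). We obtain an object $X'$, built from $k$ by shifts and cones, whose level with respect to $G\otimes_R\widehat R$ exceeds $\codim R$. The map $\Ext_R^*(k,k)\to\Ext_{\widehat R}^*(k,k)$ is bijective, so $-\otimes_R\widehat R$ is fully faithful on the triangulated subcategory generated by $k$. Hence $X'\cong X\otimes_R\widehat R$ for some $X\in\db(R)$, and $\level^GX>\codim R$.

(2) Put $S=R[\chi_1,\dots,\chi_c]$, $X=R/\p$, $E=\Hom^*(X,X)$ and $h=\codim R_\p\ge1$. Let $\kappa$ be the residue field of $R_\p$. Then $E\otimes_RR_\p=\Ext_{R_\p}^*(\kappa,\kappa)$ is finitely generated over $\kappa[\chi_1,\dots,\chi_c]$. By (C2), there is a chain $\PP_0\subsetneq\cdots\subsetneq\PP_{h-1}$ in $\proj S$ whose members contain $\ann_SE$ and lie over $\p$. The map $\proj S\to\spec R$ is closed, so this chain can be continued upwards over any chain of prime ideals of $R$ starting at $\p$. We thus get a chain $\PP_0\subsetneq\cdots\subsetneq\PP_\ell$ in $\proj S$ with $\ell=h-1+\dim R/\p$. Choose $\chi\in\{\chi_1,\dots,\chi_c\}$ outside $\PP_\ell$.

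Let $G\in\db(R)$. Proposition \ref{chain}, applied to $1_X$, gives $G$-coghosts $X=X_0\to\cdots\to X_\ell$ whose composite $\varphi'$ is killed by no power of $\chi$. Consider the cohomological functors $H_j=\Hom^*(X_j,-)[\chi^{-1}]$. As $R$ is Gorenstein, $\Hom^*(X_j,P)$ is bounded for every perfect complex $P$, so $H_j(P)=0$. Hence the functors $H_j$, and the natural transformations $H_\ell\to\cdots\to H_0$, descend to $\ds(R)$. Each of these transformations vanishes on the shifts of $G$. Their composite, evaluated at $X_\ell$, sends the identity to $\varphi'\ne0$. By Lemma \ref{ghost}, $X_\ell$ does not lie in $\langle G\rangle_\ell$ in $\ds(R)$. Therefore $\dim\ds(R)\ge\ell$.
\end{proof}

Recall that a Cohen--Macaulay local ring has {\em finite Cohen--Macaulay type} if it has only finitely many indecomposable maximal Cohen--Macaulay modules up to isomorphism.

\begin{cor}\label{numeric}
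Let $\p$ be a prime ideal of $R$.
\begin{enumerate}[\rm(1)]
\item If $R_\p$ is not regular, then $\dim\db(R)\ge\dim R/\p+1$.
\item If there is no $L$ for which $R_\p$ has finite $L$-syzygy type, then $\dim\db(R)\ge\dim R/\p+2$. This applies when $R_\p$ is Gorenstein of infinite Cohen--Macaulay type.
\item If $R_\p$ is a complete intersection, then $\dim\db(R)\ge\dim R/\p+\codim R_\p$.
\end{enumerate}
\end{cor}
\begin{proof}
Combine Corollary \ref{main} with, respectively, the fact that $\ds(R_\p)\ne0$, the last assertion of Theorem \ref{sing}, and Theorem \ref{ci}(1). For the second sentence of (2), note that over a Gorenstein local ring every maximal Cohen--Macaulay module is an $L$-th syzygy for all $L$. On the other hand, for a finitely generated module $U$ over a local ring, $\add U$ contains only finitely many indecomposables up to isomorphism \cite[Theorem 2.2]{LW}.
\end{proof}

\section{Examples}
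We first show that our bounds are attained, and then study the rings with $\dim\db(R)=\dim R$.

\begin{ex}\label{sharp}
Let $A$ be a regular local ring of dimension $d$, let $c\ge1$, and put
\[
R=A[x_1,\dots,x_c]/(x_1^2,\dots,x_c^2).
\]
Then $\dim R=d$, and we claim that
\[
\dim\db(R)=d+c,\qquad\dim\ds(R)=d+c-1.
\]
Theorem \ref{ci}(2), applied to the minimal prime ideal, gives $\dim\ds(R)\ge d+c-1$. By Theorem \ref{sing}(1), it remains to show that $\gt(A)\le d+c$ in $\db(R)$, where $A=R/(x_1,\dots,x_c)$. The argument is a standard one; compare \cite{KK}.

Every finitely generated $R$-module has a finite filtration whose subquotients are $A$-modules, and $A$ is regular. So $A$ generates $\db(R)$ as a thick subcategory. By the K\"unneth formula, $E=\Ext_R^*(A,A)$ is the $A$-algebra generated by elements $\xi_1,\dots,\xi_c$ of degree one, subject to $\xi_i\xi_j=-\xi_j\xi_i$ for $i\ne j$. As an iterated skew polynomial ring over $A$, it is noetherian of global dimension $d+c$; see \cite[Theorems 1.2.9 and 7.5.3]{MR}. It follows that $H(X)=\Hom^*(A,X)$ is a finitely generated $E$-module for all $X\in\db(R)$.

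Starting from $X_0=X$, choose exact triangles $X_{j+1}\to U_j\to X_j\to X_{j+1}[1]$ such that $U_j$ is a finite direct sum of shifts of $A$ and $H(U_j)\to H(X_j)$ is onto. Then $H(X_{d+c})$ is a projective graded $E$-module. It is free, since $E$ is nonnegatively graded and $E^0=A$ is local. A homogeneous basis defines a morphism from a finite direct sum of shifts of $A$ to $X_{d+c}$. This morphism is invertible because $H$ makes it so and $A$ generates. Hence $X\in\langle A\rangle_{d+c+1}$, and the claim is proved.

For each prime ideal $\p$, the ring $R_\p$ has the same form, with $d$ replaced by $\height\p=d-\dim R/\p$. Thus both inequalities of Theorem \ref{mthm_int} are equalities at every $\p$. So are the inequalities of Corollary \ref{numeric}(3) and Theorem \ref{ci}(2).
\end{ex}

Equality in Theorem \ref{prev}(1) passes to localizations, and this restricts the singularities of $R$.

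\begin{cor}\label{equal}
Assume that $\dim\db(R)=\dim R<\infty$. Let $\p$ be a prime ideal with $\height\p+\dim R/\p=\dim R$. Then $\dim\db(R_\p)=\height\p$, and the following hold.
\begin{enumerate}[\rm(1)]
\item If $\height\p=0$, then $R_\p$ is a field.
\item If $\height\p=1$, then $R_\p$ has finite $L$-syzygy type for some $L$.
\item If $R_\p$ is a complete intersection, then $\codim R_\p\le\height\p$.
\end{enumerate}
\end{cor}
\begin{proof}
Corollary \ref{main} gives $\dim\db(R_\p)\le\dim R-\dim R/\p=\height\p$, and Theorem \ref{prev}(1) gives the opposite inequality. The other assertions follow from Corollary \ref{numeric}.
\end{proof}

In the other direction, \cite[Proposition 3.3]{Mif} bounds $\dim\db(R)$ by $\max\{1,2(d-1)\}$ for a $d$-dimensional ring of finite $d$-syzygy type. This gives the exact value for $d=1,2$. We obtain it for all $d\ge1$, by a variation on the arguments with cycles and boundaries in \cite{AAITY,AH}.

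\begin{prop}\label{syz}
If $R$ has finite $n$-syzygy type for some $n\ge1$, then $\dim\db(R)\le n$. In particular, if $d=\dim R$ is positive and $R$ has finite $d$-syzygy type, then $\dim\db(R)=d$.
\end{prop}
\begin{proof}
Choose $U\in\mod R$ with $R\in\add U$ and $\Omega^n(\mod R)\subseteq\add U$. It suffices to show that every perfect complex lies in $\langle U\rangle_{n+1}$. This reduction is \cite[Theorem 1.1]{LO}; it also follows from Lemmas \ref{ghost} and \ref{approx}.

Let $P$ be a bounded complex of finitely generated projectives whose boundary modules $B_i(P)$ lie in $\Omega^j(\mod R)$. This always holds for $j=1$. The cycle modules $Z_i(P)$ then lie in $\Omega^{j+1}(\mod R)$. Choose a bounded complex $Q$ of finitely generated projectives with zero differential, and a chain map $Q\to P$ sending each $Q_i$ onto $Z_i(P)$. Its cone $P'$ satisfies $B_i(P')=Z_i(P)\in\Omega^{j+1}(\mod R)$, and $\level^UP\le\level^UP'+1$.

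After $n-1$ such steps we reach a complex $P''$ whose boundaries and cycles all lie in $\Omega^n(\mod R)$. Regard them as complexes $B$ and $Z$ with zero differential. The exact sequence $0\to Z\to P''\to B[1]\to0$ shows that $\level^UP''\le2$. Hence $\level^UP\le n+1$. The last assertion follows from Theorem \ref{prev}(1).
\end{proof}

For instance, let $A$ be a regular local ring of dimension $d\ge1$ with residue field $k$. The idealization $A\ltimes k^{\oplus r}$ with $r\ge1$ has finite $d$-syzygy type by \cite[Example 3.8]{Mif}, so its derived category has Rouquier dimension exactly $d$.

\begin{thm}\label{gor}
The following are equivalent for a Gorenstein local ring $R$.
\begin{enumerate}[\rm(1)]
\item $\dim\db(R)\le1$.
\item $\dim R\le1$ and $R$ has finite Cohen--Macaulay type.
\end{enumerate}
In particular, a one-dimensional Gorenstein local ring satisfies $\dim\db(R)=\dim R$ if and only if it has finite Cohen--Macaulay type.
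\end{thm}
\begin{proof}
Assume (1). Then $\dim R\le1$ by Theorem \ref{prev}(1), and $R$ has finite Cohen--Macaulay type by Corollary \ref{numeric}(2) applied to the maximal ideal. Assume (2). Every nonzero first syzygy is maximal Cohen--Macaulay, so $R$ has finite $1$-syzygy type. Now Proposition \ref{syz} gives (1).
\end{proof}

\begin{rem}
Two questions are left open. First, in dimension at least two we have only the necessary conditions of Corollary \ref{equal} and the sufficient condition of Proposition \ref{syz} for the equality $\dim\db(R)=\dim R$. Second, we do not know whether the inequality of Corollary \ref{two}(1) holds for arbitrary commutative noetherian rings. Our proof uses finite generation of $\Hom^*(X,G)$, which is not available in a general singularity category.
\end{rem}

\end{document}
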